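\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\res}{\upharpoonright}
\newcommand{\sq}{\subseteq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\baire}{\omega^\omega}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
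\newtheorem{definition}[theorem]{Definition}

\title[Structures preserved by mcgs]{Structures preserved by maximal cofinitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which closed subgroups of $S_\infty$ are closures of maximal cofinitary groups (mcgs). Every closed group containing a \emph{tame} oligomorphic group is the closure of a free $F_\sigma$ mcg. This applies to all reducts of the rational order and to all $\omega$-categorical $\omega$-stable structures without algebraicity. In contrast, no mcg preserves a random graph or a random hypergraph. We also remove Martin's axiom from Kastermans' theorem on orbits, and answer questions of Mejak and Schrittesser and of Fischer, Schembecker and Schrittesser.
\end{abstract}

\maketitle

\section*{Introduction}

A subgroup of $S_\infty$ is \emph{cofinitary} if the identity is its only element with infinitely many fixed points. It is a \emph{maximal cofinitary group}, or \emph{mcg}, if it is maximal under inclusion among such groups; see \cite{Cam} for a survey. An mcg is uncountable \cite{Ade,Tru} and is not eventually bounded \cite{Kas1}. Nevertheless Horowitz and Shelah \cite{HS} found a Borel mcg. Schrittesser \cite{Sch2} made it arithmetical, and Mejak and Schrittesser \cite{MS} obtained a free $\Sigma^0_2$ mcg. Schembecker \cite{Sche} showed that the product of their group with any finite group is again realised as a $\Sigma^0_2$ mcg.

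This paper is about the relations that an mcg can preserve, or equivalently about its closure in $S_\infty$. Unary relations were treated by Kastermans \cite{Kas2}. He proved that an mcg has finitely many orbits, and that under Martin's axiom there is no further restriction on the numbers of finite and infinite orbits. For higher arities, Mejak and Schrittesser asked which sequences occur as the \emph{orbit sequence} of an mcg, whose $n$-th term counts the orbits on injective $n$-tuples \cite[Question 4.4]{MS}.

We show that the answer depends on the model theory of the closure. In Definition~\ref{def:tame} we single out the \emph{tame} oligomorphic groups. Roughly, these have finitely many orbits on the $1$-types over their countable structure, and each type has a large stabiliser. Following \cite{MS}, a group is \emph{finitely periodic} if each of its nonidentity elements has only finitely many finite cycles.

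\begin{theorem}\label{thm:A}
Let $H\leq S_\infty$ be a closed group with a tame subgroup. Then $H$ has a dense subgroup which is an mcg, is free of rank $2^{\aleph_0}$, is finitely periodic, and is $F_\sigma$ in $\baire$.
\end{theorem}

The case $H=S_\infty$ already gives a free $F_\sigma$ mcg, as in \cite{MS}, although we do not track lightface complexity. Other choices of $H$ give the following.

\begin{corollary}\label{cor:A}
\leavevmode
\begin{enumerate}
\item Some $F_\sigma$ mcg is dense in $\Aut(\Q,<)$. It is not maximal as an eventually different family of permutations.
\item For $k=1,2,3$, some primitive $F_\sigma$ mcg is $k$-transitive but not $(k+1)$-transitive.
\item Every partition of $\omega$ into finitely many pieces is the orbit partition of an $F_\sigma$ mcg.
\item For $c,d\geq1$, the sequence $c^n(n!)^d$ is the orbit sequence of an $F_\sigma$ mcg. So is the sequence counting the $n$-types of any complete $\omega$-categorical $\omega$-stable theory.
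\item There is an $F_\sigma$ maximal finitely periodic group.
\end{enumerate}
\end{corollary}

Item (1) answers a question of Fischer, Schembecker and Schrittesser \cite[Section~7]{FSS} in $\mathsf{ZFC}$. (A consistent, intransitive example is implicit in \cite{Kas2}.) Item (3) removes Martin's axiom from Kastermans' theorem. Item (5) answers \cite[Question 4.5]{MS}.

One might now expect every oligomorphic group without algebraicity to contain an mcg. This fails for the most familiar example.

\begin{theorem}\label{thm:B}
Let $k\geq2$ and let $\cR$ be a random $k$-uniform hypergraph on $\omega$. There is a permutation $f$ such that, for every cofinitary $G\leq\Aut(\cR)$, the group $\langle G,f\rangle$ is cofinitary and is the free product $G*\Z$. In particular, no mcg preserves a random graph.
\end{theorem}

The obstruction is not a matter of counting orbits. The random graph has $2^{\binom n2}$ orbits on injective $n$-tuples. Corollary~\ref{cor:A}(4), applied to a vector space over the field with five elements, gives an mcg with at least $5^{\lfloor n^2/4\rfloor}$. The two theorems do not amount to a full classification of closures, and so they answer \cite[Question 4.4]{MS} only in part. Section~\ref{sec:open} describes what is left.

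Our construction uses two ideas of Horowitz and Shelah \cite{HS}: each permutation is assigned its own member of an almost disjoint family, and a Ramsey argument decides whether it still needs attention. From \cite{Sch1,Sch2,MS} we take the word \emph{surgery}, and the device of letting the location of a surgery record the earlier ones. Coding a construction into its freely chosen values goes back to Miller \cite{Mil}. However, the constructions in \cite{HS,Sch2,MS} start with finite groups acting on finite sets and then make a sparse modification. Neither step is available inside $\Aut(\Q,<)$. We instead build each generator by back-and-forth, and control all cycles by means of one fixed forest.

\subsection*{Structure of the paper}
Section~\ref{sec:not} fixes notation. Section~\ref{sec:con} proves Theorem~\ref{thm:A} and Corollary~\ref{cor:A}. Section~\ref{sec:lim}, which is independent of it, proves Theorem~\ref{thm:B}. Section~\ref{sec:open} lists open problems and answers a second question from \cite{MS} on finitely periodic groups.

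\section{Notation}\label{sec:not}

We identify $n\in\omega$ with $\{0,\dots,n-1\}$. The length of a sequence $s$ is $\lh(s)$, and $s\sqsubset t$ means that $t$ properly extends $s$. The image of a set $A$ under $f$ is $f[A]$. Two sets are \emph{almost disjoint} if their intersection is finite.

For $K\leq S_\infty$ and $A\sq\omega$, the pointwise stabiliser of $A$ is $K_A$. The group $K$ is \emph{oligomorphic} if it has finitely many orbits on $\omega^n$ for each $n$. It has \emph{no algebraicity} if, for every finite $A$, all orbits of $K_A$ outside $A$ are infinite. Groups acting on other countably infinite sets are regarded as subgroups of $S_\infty$.

To \emph{thin} a set is to replace it by an infinite subset. We thin by the pigeonhole principle, by Ramsey's theorem for pairs, and by diagonalisation. Each of these operations is Borel if one always makes the least available choice. Our reference for descriptive set theory is \cite{Kec}.

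\section{Constructing an mcg with a given closure}\label{sec:con}

\subsection{Tame groups}

Let $K\leq S_\infty$ be closed and oligomorphic. A subset of $\omega$ is \emph{definable} if it is $K_A$-invariant for some finite $A$. The definable sets form a countable Boolean algebra. A \emph{type} is an ultrafilter of this algebra containing no finite set. The types form a compact metrizable space $S(K)$, on which $K$ acts continuously. If $K=\Aut(M)$, this is the space of nonrealised $1$-types over $M$.

An infinite set $B$ \emph{converges} to a type $q$ if $B\setminus D$ is finite for all $D\in q$. Every infinite set can be thinned to a convergent one.

\begin{definition}\label{def:tame}
A \emph{frame} for $q\in S(K)$ consists of a subgroup $L\leq K$, a finite set $F\sq\omega$ and a finite partition $\cE$ of $\omega$ with the following property.
\begin{enumerate}
\item[(T1)] For every finite $A\supseteq F$ and every $\ell\in L$ there is $D\in q$ such that, whenever $u,u'\in D$ lie in the same piece of $\cE$, some $\ell'\in L$ agrees with $\ell$ on $A$ and sends $u$ to $u'$.
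\end{enumerate}
The frame is \emph{wide} if in addition:
\begin{enumerate}
\item[(T2)] For every finite $A\supseteq F$ and every $u\notin A$, the orbit $L_A\cdot u$ contains an infinite definable set.
\end{enumerate}
The group $K$ is \emph{weakly tame} if it has finitely many orbits on $S(K)$ and every type has a frame. It is \emph{tame} if moreover the frames can be chosen wide.
\end{definition}

For the rational order, a type is a cut, $L$ is its stabiliser, and $\cE$ consists of its two sides.

\begin{proposition}\label{prop:ex}
\leavevmode
\begin{enumerate}
\item Let $c,d\geq1$, and let $M$ be the Fra\"iss\'e limit of the finite sets carrying $d$ linear orders and a colouring with $c$ colours. Then $\Aut(M)$ is tame.
\item If $M$ is countably infinite, $\omega$-categorical and $\omega$-stable, then $\Aut(M)$ is weakly tame. It is tame if it has no algebraicity.
\item If $K$ is weakly tame, then $S_\infty\wr K$, acting on $\omega\times\omega$, is tame.
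\item A tame group remains tame when finitely many fixed points are added to its domain.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A \emph{box} is the intersection of a colour class with one nonempty open interval from each order, with endpoints in $M\cup\{\pm\infty\}$. Every box is an infinite definable set. By homogeneity, a type $q$ is determined by its colour and by the cuts
\[
Q_t=\{a : \{u: a<_t u\}\in q\},\qquad t<d.
\]
There are five kinds of cut: $Q_t$ is empty, is everything, has a maximum, has a complement with a minimum, or is none of these. Let $F$ be the set of these maxima and minima. Let $M_q$ be $M$ with predicates for the $Q_t$ and constants for these maxima and minima.

Call $q$ and $q'$ \emph{alike} if they have the same colour, their corresponding cuts are of the same kind, and the constants form isomorphic substructures of $M_q$ and $M_{q'}$. There are finitely many classes of alike types. Suppose that $q,q'$ are alike and that $p$ is a finite partial isomorphism from $M_q$ to $M_{q'}$ defined on the constants. In each order, the possible images of a new point include an open interval, so the set of its possible images contains a box. The same holds for preimages. By back-and-forth, $p$ extends to an isomorphism. Hence alike types are conjugate, and $L=\Aut(M_q)$ satisfies (T2).

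Let $\cE$ be the partition generated by the $Q_t$. Given $A$ and $\ell$, let $D\in q$ consist of the points $u\notin A\cup\ell[A]$ which have the colour of $q$ and satisfy $a<_t u\Leftrightarrow a\in Q_t$ for all $a\in A\cup\ell[A]$ and $t<d$. If $u,u'\in D$ lie in the same piece, then $(\ell\res A)\cup\{(u,u')\}$ is a partial isomorphism of $M_q$. This gives (T1).

(2) Put $K=\Aut(M)$. By \cite{CHL}, $M$ is one-based. Thus each $q\in S(K)$ does not fork over some single $b\in M$, namely a realisation of the restriction of $q$ to its canonical base. There are finitely many orbits of elements $b$, there are finitely many types over $b$, and each of them has finite multiplicity. So $K$ has finitely many orbits on $S(K)$; compare \cite{Prz}.

Each $q$ is definable over a finite set $F$, and so is fixed by $L=K_F$. Let $\cE$ be trivial. Given $A$ and $\ell$, let $D$ be the orbit of $K_{A\cup\ell[A]}$ that belongs to $q$, and let $u,u'\in D$. The $K_{\ell[A]}$-orbit of $\ell(u)$ belongs to $\ell q=q$, so it contains $u'$. Since $K_{\ell[A]}\leq L$, this proves (T1). Without algebraicity, (T2) is immediate.

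(3) Call the sets $\{v\}\times\omega$ \emph{blocks}. Up to a finite set, a definable set is the union of the blocks over a $K$-definable set. So a type either contains a block or lies over a type of $K$, and this block or type determines it. Hence there are finitely many orbits of types.

In the first case let $L$ be the setwise stabiliser of the block, with $F$ empty and $\cE$ trivial. For (T1), let $D$ be the block minus $A\cup\ell[A]$. In the second case take a frame $(L',F',\cE')$ for the type of $K$. Let $L=S_\infty\wr L'$ and $F=F'\times\{0\}$, and pull back $\cE'$. For (T1), pull back the set given by (T1) for $L'$ and discard the blocks meeting $A\cup\ell[A]$. In both cases $L$ contains the symmetric group of every block, which gives (T2).

(4) Put the new points into $F$.
\end{proof}

For the rest of the construction, fix a closed group $H$ and a tame $K\leq H$. Choose a representative of each orbit of $K$ on $S(K)$, and a wide frame for each representative. A \emph{direction} is a pair $i=(q,E)$, where $q$ is a representative, $E$ is a piece of its partition, and some infinite subset of $E$ converges to $q$. The set $I$ of directions is finite and nonempty. We write $q_i,E_i,L_i,F_i$ for the data attached to $i$.

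Fix a countable dense subgroup $H_0\leq H$. Let $\cD$ be the countable family of sets $h[D]$, where $h\in H_0$ and $D$ is infinite and definable. For $i\in I$ and $h\in H$ put
\[
\cP(i,h)=\{(\ell h)\res A : \ell\in L_i,\ A\supseteq h^{-1}[F_i]\text{ finite}\}.
\]
Every member of $\cP(i,h)$ extends to an element of $H$.

\begin{lemma}\label{lem:ext}
Let $i\in I$, $h\in K\cup H_0$ and $p\in\cP(i,h)$.
\begin{enumerate}[(a)]
\item If $u\notin\dom p$, then $\{v: p\cup\{(u,v)\}\in\cP(i,h)\}$ contains a member of $\cD$. If $u\notin\ran p$, so does $\{v: p\cup\{(v,u)\}\in\cP(i,h)\}$.
\item Suppose that $h[B]$ and $C$ are infinite subsets of $E_i$ converging to $q_i$. Then $p\cup\{(b,c)\}\in\cP(i,h)$ for all sufficiently large $b\in B$ and $c\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\sq\ell h$ with $\ell\in L=L_i$, and put $A=h[\dom p]$. The two sets in (a) contain $\ell[L_A\cdot h(u)]$ and $h^{-1}[L_A\cdot\ell^{-1}(u)]$ respectively, so (T2) applies. For (b), take $D$ from (T1). For all large $b$ and $c$, both $h(b)$ and $c$ lie in $D\cap E_i$.
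\end{proof}

\subsection{A forest on \texorpdfstring{$\omega$}{omega}}

A \emph{history} is a nonempty finite sequence
\[
s=((m_0,p_0),\dots,(m_{n-1},p_{n-1})),
\]
where $m_j\in\omega$ and $p_0\sq\dots\sq p_{n-1}$ are finite partial injections of $\omega$. Put $p_s=p_{n-1}$. Fix an injection $\#$ from histories into $\omega$ such that $\#s$ exceeds every element of $\dom p_s\cup\ran p_s$, and $s\sqsubset t$ implies $\#s<\#t$.

We call $s$ \emph{forward}, \emph{backward} or \emph{surgical} according as $\lh(s)$ is $1$, $2$ or $0$ modulo $3$. For forward $s$, let $u(s)$ be the least number outside $\dom p_s$. For backward $s$, let it be the least number outside $\ran p_s$. In both cases $u(s)\leq\#s$.

By choosing one point at a time, we find pairwise disjoint infinite sets $U_i$ (for $i\in I$) and $P_s$ (for $s$ forward or backward) such that:
\begin{itemize}
\item $U_i\sq E_i$ and $U_i$ converges to $q_i$;
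\item $\min P_s>\#s$, and $P_s$ meets every member of $\cD$.
\end{itemize}
For $v\in P_s$ put $s(v)=s$, and call $u(s)$ the \emph{parent} of $v$. Let $e(v)$ be the pair $(u(s),v)$ if $s$ is forward, and $(v,u(s))$ if $s$ is backward. A number lying in no $P_s$ is a \emph{root}. In particular, each $U_i$ consists of roots.

A parent is smaller than its child. Starting from any $b$ and repeatedly taking parents, we therefore obtain a sequence
\[
b=v_0>v_1>\dots>v_d=r(b)
\]
ending in a root $r(b)$. We call it the \emph{descent} of $b$.

For nonroots $v,v'$, write $v\prec v'$ if $s(v)\sqsubset s(v')$, the two histories are both forward or both backward, and $e(v)\in p_{s(v')}$. Write $b\lhd b'$ if the descents $(v_k)_{k\leq d}$ of $b$ and $(v'_k)_{k\leq d}$ of $b'$ have the same length and $v_k\prec v'_k$ for all $k<d$.

\subsection{Choosing the places for surgery}

A \emph{site} is a pair $y=(f,i)\in S_\infty\times I$. Fix bijections $\beta_i\colon\omega^{<\omega}\to U_i$, and put $U_y=\{\beta_i(f\res n):n\in\omega\}$. The sets $U_y$ are pairwise almost disjoint.

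\begin{lemma}\label{lem:sites}
One can assign to each site $y=(f,i)$, in a Borel way, an infinite set $A_y\sq U_y$, an element $h_y\in K$ and a direction $j(y)$, and one can designate a Borel set of sites as \emph{guarded}, so that the following hold.
\begin{enumerate}[(i)]
\item The set $h_yf[A_y]$ is contained in $E_{j(y)}$ and converges to $q_{j(y)}$.
\item If $y$ is guarded, then $r(f(a))=a$ for all $a\in A_y$. Moreover, $f(a)\lhd f(a')$ holds either for all $a<a'$ in $A_y$ or for none. We call $y$ \emph{coherent} or \emph{incoherent} accordingly.
\item Put $y^+=(f,j(y))$, and call $y$ \emph{active} if it is periodic under $y\mapsto y^+$. For active $y=(f,i)$ and $y'$, write $y\to y'$ if $r[f[A_y]]\cap A_{(y')^+}$ is infinite. Then every cycle $y_0\to y_1\to\dots\to y_0$ contains a guarded site.
\end{enumerate}
\end{lemma}

\begin{proof}
Begin with $A_y=U_y$, and thin it so that $f[A_y]$ converges to a type $q$. Choose $h_y\in K$ taking $q$ to the representative $q^*$ of its orbit. This choice can be made in a Borel way. Indeed, the left cosets of the stabiliser of $q^*$ have a Borel transversal $T$ \cite[12.17]{Kec}. The map $t\mapsto tq^*$ is a Borel injection of $T$ onto the orbit, so it has a Borel image and a Borel inverse \cite[15.2]{Kec}. Thin again so that $h_yf[A_y]$ lies in one piece of the partition. This gives (i), which survives further thinning.

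Put $\rho_y=r\circ f$. If $\rho_y$ fixes infinitely many points of $A_y$, declare $y$ guarded, keep only these points, and apply Ramsey's theorem. This gives (ii), which also survives thinning.

For unguarded $y$, thin so that $\rho_y$ has no fixed point in $A_y$ and one of the following holds:
\begin{enumerate}
\item[($\alpha$)] $\rho_y[A_y]$ is almost disjoint from every $U_{y'}$;
\item[($\beta$)] $\rho_y$ is injective on $A_y$, and $\rho_y[A_y]\sq U_{\nu(y)}$ for a necessarily unique site $\nu(y)$.
\end{enumerate}
To do so, first make $\rho_y$ constant or injective on $A_y$. In the injective case, make its image either avoid all the $U_i$ or lie in one of them. In the last case, make the image correspond under $\beta_i$ to a chain or an antichain of $\omega^{<\omega}$. We have ($\beta$) if we end with a chain whose union is a permutation, and ($\alpha$) otherwise.

The map $y\mapsto y^+$ permutes the active sites. If $y$ is active and satisfies ($\beta$), and $\nu(y)$ is active, let $\kappa(y)$ be the active site with $\kappa(y)^+=\nu(y)$. For unguarded $y$, the relation $y\to y'$ forces $y'=\kappa(y)$, and this remains so after thinning. A cycle of unguarded sites therefore lies in the Borel set $Y$ of periodic points of $\kappa$. To obtain (iii), it suffices to arrange that
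\begin{equation}\label{eq:thin}
\rho_y[A_y]\cap A_{\nu(y)}=\emptyset\qquad\text{for all }y\in Y.
\end{equation}

If $\nu(y)=y$, we achieve this by thinning $A_y$, since $\rho_y$ is injective and has no fixed point there. For the remaining $y\in Y$, consider the Borel graph on sites with edges $\{y,\nu(y)\}$. As $\nu$ is injective on $Y$, all degrees are at most $2$. So the graph has a Borel colouring with three colours \cite[Proposition 4.6]{KST}. Treat the colours in turn. The pairs $\{y,\nu(y)\}$ with $y$ of a given colour are pairwise disjoint. For each such pair, thin $A_y$ and $A_{\nu(y)}$ by choosing points from them alternately, so that \eqref{eq:thin} holds.
\end{proof}

\subsection{The construction}

A \emph{task} is an active site or an element of $H_0$. To each task $z$ we attach a set $\cP_z$ of finite partial injections and sets $B_z,C_z\sq\omega$. For an active site $y=(f,i)$ these are
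\[
\cP_y=\cP(j(y),h_y),\qquad B_y=f[A_y],\qquad C_y=A_{y^+}.
\]
For $h\in H_0$ they are $\cP_h=\cP(i_0,h)$ and $B_h=C_h=\emptyset$, where $i_0$ is a fixed direction. The sets $C_z$ consist of roots and are pairwise almost disjoint.

Fix a partition of $\omega$ into infinite sets $W_s$, indexed by the histories. Let $C_{z,s}$ consist of the $n$-th elements of $C_z$, for $n\in W_s$.

The tasks form a standard Borel space $Z$. Give it a zero-dimensional Polish topology in which each of the countably many Borel conditions
\[
p\in\cP_z,\qquad b\in B_z,\qquad c\in C_{z,s},\qquad z\text{ is guarded},\qquad z\text{ is coherent}
\]
defines a clopen set \cite[\S13.A]{Kec}. By \cite[7.8]{Kec} we may then identify $Z$ with a closed subset of $\baire$.

\begin{definition}\label{def:legal}
A history $t=((m_0,p_0),\dots,(m_{n-1},p_{n-1}))$ is \emph{valid} if it is legal for some task. It is \emph{legal for} $z\in Z$ if $m_j=z(j)$ and $p_j\in\cP_z$ for all $j<n$, and the following rules hold whenever $0<j<n$ and $s=t\res j$.
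\begin{enumerate}
\item[(R1)] If $s$ is forward or backward, then $p_j=p_s\cup\{e(v)\}$ for some $v\in P_s$.
\item[(R2)] If $s$ is surgical, then either $p_j=p_s$, or $p_j=p_s\cup\{(b,c)\}$ with $b\in B_z$, $c\in C_{z,s}$ and $b,c>\#s$. The second alternative is called a \emph{surgery}.
\item[(R3)] In a surgery for a guarded task, $r(b)>\#s$.
\item[(R4)] In a surgery for a coherent task, the descent of $b$ contains a nonroot $v$ such that $s(v)$ is not valid.
\end{enumerate}
\end{definition}

This is a recursion on $\#t$, because in (R4) we have $\#s(v)<v\leq b<\#t$. Nonempty initial segments of valid histories are valid. For fixed $t$, the set of tasks for which $t$ is legal is clopen.

A \emph{run} is an infinite sequence $x=((m_j,p_j))_{j\in\omega}$ all of whose nonempty finite initial segments are valid. The runs form a closed subset of a countable product of discrete spaces. Put $g_x=\bigcup_jp_j$ and
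\[
G=\langle g_x: x\text{ is a run}\rangle .
\]

The pairs in $g_x$, labelled by $x$, are the \emph{edges} of $x$. Those in $p_0$ are \emph{initial}. Every other edge has a \emph{head} and a \emph{tail}. An edge $e(v)$ added by (R1) is called \emph{fresh}; its head is $v$ and its tail is the parent of $v$. A surgery $(b,c)$ has head $c$ and tail $b$.

\begin{claim}\label{cl:runs}
\leavevmode
\begin{enumerate}[(a)]
\item For each run $x$, the sequence $z=(m_j)_{j\in\omega}$ is a task, and all initial segments of $x$ are legal for $z$. Every history legal for a task extends to a run with that task.
\item The map $x\mapsto g_x$ is a continuous map into $H$, and $G$ is dense in $H$.
\item The heads of a run increase strictly with time. Two distinct runs have only finitely many heads in common.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Since $Z$ is closed, $z\in Z$. Each $x\res n$ is legal for tasks arbitrarily close to $z$, and hence for $z$. A legal history can always be extended by one step: we may decline a surgery, and (R1) can be met by Lemma~\ref{lem:ext}(a) and the choice of $P_s$.

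(b) By (R1), $g_x$ is a permutation, and it depends continuously on $x$. It lies in $H$ because $H$ is closed. For $h\in H_0$, every sufficiently large finite restriction of $h$ belongs to $\cP_h$, and so is extended by some $g_x$.

(c) A head chosen after the history $s$ exceeds $\#s$. Surgery heads are roots, and fresh heads are not. Once two runs have split, their fresh heads come from different sets $P_s$. If they have the same task $z$, their surgery heads then come from different sets $C_{z,s}$. If their tasks differ, their surgery heads come from almost disjoint sets $C_z$.
\end{proof}

Applying a word in the generators to a point traces out a walk along edges. A step along a noninitial edge is \emph{ascending} if it goes from tail to head, and \emph{descending} otherwise. (For an edge whose head and tail coincide, the step by $g_x$ counts as ascending.) We will use two observations.
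\begin{enumerate}
\item[(W1)] For a word of length $n$, a given edge lies on the walks from at most $n$ starting points.
\item[(W2)] In the walk of a reduced word, an ascending step can be followed by a descending one only if they use two different edges with the same head.
\end{enumerate}

\begin{proposition}\label{prop:free}
The group $G$ is finitely periodic and is freely generated by the $g_x$.
\end{proposition}

\begin{proof}
Let $w$ be a cyclically reduced word of length $n\geq1$ in finitely many distinct runs. It suffices to show that the corresponding permutation has finitely many finite cycles. Suppose it has infinitely many. Each of them gives a periodic walk, obtained by reading $w$ repeatedly.

Among the edges of the runs occurring in $w$, call the following \emph{exceptional}:
\begin{itemize}
\item the initial edges;
\item the edges that share their head with another of these edges;
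\item the surgeries with head in $r[B_z]\cap C_{z'}$, where $z,z'$ are tasks of these runs and this intersection is finite.
\end{itemize}
By Claim~\ref{cl:runs}(c) there are finitely many exceptional edges. By (W1), infinitely many of our walks avoid them. By (W2) and periodicity, each of these walks ascends at every step or descends at every step. After replacing $w$ by its inverse if necessary, infinitely many of them descend at every step.

Consider such a walk. A descending step from a nonroot $v$ uses the fresh edge $e(v)$ and leads to the parent of $v$. In particular, $s(v)$ is then an initial segment of a run, and so is valid. A descending step from a root uses a surgery. As parents are smaller than their children, the walk must use surgeries. After a surgery with tail $b$ and task $z$, it follows the entire descent of $b$, and then uses a surgery with head $r(b)$ and some task $z'$. This last edge is not exceptional, so $z\to z'$. By Lemma~\ref{lem:sites}(iii), the walk uses a surgery whose task is guarded. That task is not coherent, by (R4), since all histories along the descent are valid.

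Thus each of infinitely many walks contains a surgery with an incoherent task. Take one such surgery, with tail $b$, made by the run $x$ after the history $s$. The nonroots in the descent of $b$ lie in the interval $(r(b),b]$. The earlier heads of $x$ are below $\#s$, which is below $r(b)$ by (R3). Its later heads are above $b$. So the walk uses no edge of $x$ while following the descent of $b$. But a letter belonging to $x$ recurs after $n$ steps. The descent therefore takes fewer than $n$ steps.

By (W1) and the pigeonhole principle, infinitely many of these surgeries occur at the same position of $w$ and have descents of the same length $d$. They belong to a single run, with incoherent task $y=(f,i)$. Their tails are distinct and have the form $f(a)$, where $a=r(f(a))\in A_y$. Choose two of them, $b=f(a)$ and $b'=f(a')$, with $a'>b\geq a$. Let $(v_k)$ and $(v_k')$ be their descents. For $k<d$, the points $v_k$ and $v'_k$ are heads of fresh edges read at the same position of $w$. These edges belong to the same run, and are both forward or both backward. Also $v'_k>a'>b\geq v_k$, so the second was added later. Hence $v_k\prec v'_k$ for all $k<d$. This says that $f(a)\lhd f(a')$, contradicting incoherence.
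\end{proof}

In particular, $G$ is cofinitary.

\begin{proposition}\label{prop:max}
If $f\in S_\infty$ and $\langle G,f\rangle$ is cofinitary, then $f\in G$.
\end{proposition}

\begin{proof}
Suppose that $f\notin G$. Then no element of $G$ agrees with $f$ on an infinite set.

We first show that if $y=(f,i)$ is coherent, then all but finitely many $b\in f[A_y]$ satisfy the condition in (R4). Enumerate $A_y$ increasingly as $(a_n)$, and let
\[
f(a_n)=v^n_0>\dots>v^n_d=a_n
\]
be the descents. By coherence, $d$ does not depend on $n$, and for each $k<d$ the histories $s(v^n_k)$ form an increasing chain. If one of these histories is not valid, then neither are the later ones in its chain, and we are done. Otherwise, the union of the $k$-th chain is a run $x_k$, and $e(v^n_k)\in g_{x_k}$ for every $n$. One of $g_{x_k}$ and $g_{x_k}^{-1}$ then sends $v^n_{k+1}$ to $v^n_k$ for every $n$. Composing these permutations gives an element of $G$ that agrees with $f$ on $A_y$, a contradiction.

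Since $I$ is finite, there are distinct active sites $y_t=(f,i_t)$, for $t\in\Z/l\Z$, with $y_t^+=y_{t+1}$. We build runs $x_t$ with tasks $y_t$ simultaneously, so that
\[
W=g_{x_{l-1}}f\cdots g_{x_1}f\,g_{x_0}f
\]
is a nonidentity element with infinitely many fixed points. This will be the desired contradiction.

Write $h_t$ for $h_{y_t}$, and put $W_0=h_{l-1}f\cdots h_0f$. Choose $u$ with $W_0(u)\notin F_{i_0}$. By (T2) there is $\ell\in L_{i_0}$ with $\ell W_0(u)\neq u$. For $t<l-1$, begin $x_t$ with a large finite restriction of $h_t$. Begin $x_{l-1}$ with a large finite restriction of $\ell h_{l-1}$. This ensures that $W(u)\neq u$.

At forward and backward stages, extend the runs in any legal way. At a surgical stage, let $s_t$ be the current history of $x_t$. For each $t$ choose
\[
a_{t+1}\in C_{y_t,s_t}\sq A_{y_{t+1}},
\]
and add the pair $(f(a_t),a_{t+1})$ to $x_t$. If all the $a_t$ are large enough, these are legal surgeries. Indeed, Lemma~\ref{lem:sites}(i) and Lemma~\ref{lem:ext}(b) keep us inside $\cP_{y_t}$. Rule (R3) holds because $r(f(a_t))=a_t$ when $y_t$ is guarded, and (R4) holds by what we showed above. Then $W(a_0)=a_0$, so every surgical stage contributes a new fixed point.
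\end{proof}

\begin{proposition}\label{prop:Fsigma}
The group $G$ is $F_\sigma$ in $\baire$.
\end{proposition}

\begin{proof}
Fix $N\in\omega$ and a nonempty reduced word $w$ in $m$ variables, all of which occur in it. Let $X_N$ be the closed set of $m$-tuples of runs whose initial edges lie in $N\times N$ and in which no two coordinates have a common head $\geq N$. Every tuple of distinct runs lies in some $X_N$, by Claim~\ref{cl:runs}(c). For $\bar x\in X_N$, write $w(\bar x)$ for the corresponding element of $G$. It suffices to show that $\{w(\bar x):\bar x\in X_N\}$ is closed in $\baire$.

Suppose that $\bar x^k\in X_N$ and that $w(\bar x^k)$ converges in $\baire$. Passing to a subsequence, we may assume that for each coordinate $i$ and each $l\geq1$, the number $\#(x^k_i\res l)$ is eventually constant or tends to infinity. If the first alternative always holds, then $\bar x^k$ converges in $X_N$, and we are done by continuity. Otherwise, call $i$ \emph{divergent} if $\#(x^k_i\res l_i)\to\infty$ for some $l_i$, which we fix. The other coordinates converge.

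Call an edge of $\bar x^k$ \emph{early} if it is initial, or has head below $N$, or belongs to a divergent coordinate $i$ and already occurs in $x^k_i\res l_i$. The number of early edges is bounded independently of $k$. By (W1), after passing to a further subsequence, there is a point $u$ whose walk under $w(\bar x^k)$ avoids the early edges for every $k$.

Consider the first step of this walk that uses a divergent coordinate. Its starting point is eventually constant, while the head of its edge tends to infinity. So for large $k$ this step ascends, and its endpoint tends to infinity. By (W2) and the definition of $X_N$, all later steps ascend as well. Their endpoints also tend to infinity. For a divergent coordinate, this is because the endpoint is the head of an edge that is not early. For a convergent coordinate, it is because $g_{x^k_i}$ converges in $S_\infty$ and the starting point of the step tends to infinity. Hence $w(\bar x^k)(u)\to\infty$, contrary to the convergence of $w(\bar x^k)$.
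\end{proof}

There are continuum many runs, so Claim~\ref{cl:runs}(b) and the last three propositions prove Theorem~\ref{thm:A}.

\begin{proof}[Proof of Corollary~\ref{cor:A}]
A dense subgroup of $H$ has the same orbits on tuples as $H$. We apply Theorem~\ref{thm:A} using Proposition~\ref{prop:ex}.

For (1), take $H=\Aut(\Q,<)$. The permutation $a\mapsto-a$ agrees with each element of $H$ in at most one point. For (2), take the automorphism groups of the linear order, the circular order and the separation relation on $\Q$. All three contain $\Aut(\Q,<)$.

For (3), let $H$ be the product of the symmetric groups of the pieces. If $c$ pieces are infinite, then $H$ contains a copy of the group in Proposition~\ref{prop:ex}(1), acting trivially on the finite pieces.

For (4), use Proposition~\ref{prop:ex}(1) for the first sequence. For the second, use parts (2) and (3) of that proposition: the orbits of $S_\infty\wr K$ on injective $n$-tuples correspond to the orbits of $K$ on all $n$-tuples.

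For (5), every finitely periodic group is cofinitary, so a finitely periodic mcg is maximal among finitely periodic groups.
\end{proof}

\section{Limitations on the closure of an mcg}\label{sec:lim}

Condition (T2) cannot be dropped from Theorem~\ref{thm:A}. Let $S_\infty$ act on $\omega\times2$ through the first coordinate. This group is weakly tame by Proposition~\ref{prop:ex}(2), but the involution exchanging the two copies of $\omega$ can be adjoined to any of its cofinitary subgroups. That obstruction comes from algebraicity. The one in Theorem~\ref{thm:B} is of a different nature.

\subsection{Adjoining a permutation}

We use the following way of building a permutation $f$, in the spirit of \cite{Kas2}. At an even stage $n$, let $x_n$ be the least number not yet in the domain, and set $f(x_n)=y_n$. At an odd stage $n$, let $x_n$ be the least number not yet in the range, and set $f(y_n)=x_n$. In both cases $y_n$ is chosen above every element of
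\[
T_n=\{x_0,y_0,\dots,x_{n-1},y_{n-1},x_n\}.
\]
We call $y_n$ the head and $x_n$ the tail of the $n$-th edge.

For $G\leq S_\infty$, every element of $G*\Z$ is conjugate either to an element of $G$ or to a word
\begin{equation}\label{eq:word}
f^{\epsilon_l}g_l\cdots f^{\epsilon_1}g_1 .
\end{equation}
Here $l\geq1$, $\epsilon_i=\pm1$, $g_i\in G$, and $g_i\neq1$ whenever $\epsilon_i=-\epsilon_{i-1}$, with indices modulo $l$.

\begin{lemma}\label{lem:adj}
Let $G$ be cofinitary, and let $f$ be built as above. Suppose that:
\begin{enumerate}[(a)]
\item for each $g\in G\setminus\{1\}$, only finitely many pairs $(n,m)$ satisfy $g(y_n)=y_m$;
\item for each $l\geq1$ and each tuple $(g_i)_{i\in\Z/l\Z}$ from $G$, only finitely many tuples $(n_i)$ satisfy $g_i(y_{n_{i-1}})=x_{n_i}$ for all $i$.
\end{enumerate}
Then $\langle G,f\rangle$ is cofinitary and is the free product $G*\Z$.
\end{lemma}

\begin{proof}
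It suffices to show that each word \eqref{eq:word} has finitely many fixed points. A fixed point gives a closed walk, in which each edge of $f$ is traversed towards its head (ascending) or away from it (descending). A given edge occurs in the walks of at most $l$ fixed points.

If both kinds of step occur, then some ascending step is followed cyclically by a descending one. So $g_i(y_n)=y_m$ for some $i$ and the corresponding edges $n,m$. If $g_i=1$, then $n=m$ and $\epsilon_i=-\epsilon_{i-1}$, which is excluded. By (a), only finitely many fixed points are of this sort. By (b), applied to the word and to its inverse, only finitely many walks have all their steps of one kind.
\end{proof}

\subsection{A map without periodic points}

Fix $k\geq2$ and a $k$-uniform hypergraph $\cR$ on $\omega$. Let $\cX$ be the compact space of all subsets of $[\omega]^{k-1}$. For $y\in\omega$ put
\[
N(y)=\{e\in[\omega]^{k-1}: e\cup\{y\}\in\cR\}\in\cX .
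\]
We assume that $\cR$ is \emph{random}: for every finite $A$ and every $X\sq[A]^{k-1}$, infinitely many $y$ satisfy $N(y)\cap[A]^{k-1}=X$. Each $g\in\Aut(\cR)$ acts on $\cX$ by a homeomorphism, and $N(g(y))=gN(y)$.

\begin{proposition}\label{prop:phi}
There is a continuous map $\phi\colon\cX\to\cX$ with the following properties.
\begin{enumerate}[(A)]
\item If $g\in\Aut(\cR)$ and $g\phi(X)=\phi(X')$ for some $X,X'$, then $g$ has infinitely many fixed points.
\item There are no $l\geq1$, $X_i\in\cX$ and $g_i\in\Aut(\cR)$, for $i\in\Z/l\Z$, such that $X_i=g_i\phi(X_{i-1})$ for all $i$.
\end{enumerate}
\end{proposition}

The idea is that $\phi(X)$ contains markers which can be recognised in finite time in any isomorphic copy. The markers identify infinitely many disjoint regions, each of which can carry one bit. Around a putative cycle, all positions but one copy the bit they receive, and the remaining position negates it.

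\begin{proof}
For $O\in[\omega]^{k-2}$, let $R_O$ be the graph on $\omega\setminus O$ in which $u$ and $v$ are adjacent if $O\cup\{u,v\}\in\cR$. It is a random graph. For $X\in\cX$ put $X^O=\{v\notin O: O\cup\{v\}\in X\}$. When $k=2$, we have $O=\emptyset$, $R_O$ is $\cR$ itself, and $X^O$ is just $X$.

A \emph{base} is a pair $(O,o)$ with $O\in[\omega]^{k-2}$ and $o\notin O$. Given a base and distinct neighbours $a_0,\dots,a_j$ of $o$ in $R_O$, let $D(O,o;a_0,\dots,a_j)$ be the set of vertices $v\neq o$ of $R_O$ that are adjacent to $a_j$ and to none of $o,a_0,\dots,a_{j-1}$. This set is infinite.

For $n\geq4$, let $\Gamma_n$ be an $n$-cycle with pendant paths of lengths $1$ and $2$ attached at two adjacent vertices. The disjoint union of the $\Gamma_n$ is triangle-free, and each $\Gamma_n$ has exactly one embedding into it. Fix a base $(O^*,o^*)$ and an induced copy $\Delta=\{d_0,d_1,\dots\}$ of this disjoint union among the neighbours of $o^*$ in $R_{O^*}$. The sets
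\[
D_j=D(O^*,o^*;d_0,\dots,d_j)
\]
are pairwise disjoint and contain no neighbour of $o^*$.

Below we define continuous maps $\theta_j\colon\cX\to\omega\cup\{\infty\}$, with $\theta_0=0$. Let $D_j(X)$ be $D_j$ with its first $\theta_j(X)$ elements removed; it is empty if $\theta_j(X)=\infty$. Set
\[
\phi(X)=\Big\{O^*\cup\{v\} : v\in\Delta\cup\bigcup_jD_j(X)\Big\}.
\]
Then $\phi$ is continuous.

We check (A) first. The intersection of all members of $\phi(X)$ is $O^*$. So $g$ preserves $O^*$, and it induces an automorphism of $R_{O^*}$ taking $\phi(X)^{O^*}$ to $\phi(X')^{O^*}$. In each of these two sets, the neighbours of $o^*$ form the triangle-free graph $\Delta$. On the other hand, the neighbours of any other vertex include a triangle inside $D_0$. Hence $g$ fixes $o^*$ and preserves $\Delta$. It therefore fixes $\Delta$ pointwise.

We now define the $\theta_j$. A \emph{guess} is a sequence $\gamma=(O_i,o_i)_{i\in\Z/l\Z}$ of bases, for some $l\geq1$. There are countably many guesses. Choose pairwise distinct positive integers $j(\gamma,e,i)$, for all guesses $\gamma$ and all $e,i\in\Z/l\Z$. Put $\theta_j=0$ for all other $j$. Let $\Delta_\gamma$ be a finite union of components of $\Delta$ containing $d_j$ for every $j\leq\max_{e,i}j(\gamma,e,i)$.

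Fix $\gamma,e,i$, and write $j=j(\gamma,e,i)$ and $j^-=j(\gamma,e,i-1)$. Let $\tau_i(X)$ be the least $t$ such that $\Delta_\gamma$ has an induced embedding into the subgraph of $R_{O_i}$ formed by the neighbours of $o_i$ in $X^{O_i}\cap t$. If there is no such $t$, put $\tau_i(X)=\infty$. If $\tau_i(X)$ is finite, let $\iota$ be the lexicographically least embedding witnessing its value. Say that $X$ \emph{signals at time} $t\in\omega$ if $\tau_i(X)\leq t$ and $X^{O_i}$ contains one of the first $t+1$ elements of
\begin{equation}\label{eq:region}
D(O_i,o_i;\iota(d_0),\dots,\iota(d_{j^-})).
\end{equation}
Define $\theta_j(X)$ as follows.
\begin{itemize}
\item If $i\neq e$, then $\theta_j(X)$ is the first time at which $X$ signals, or $\infty$ if it never does.
\item If $i=e$, then $\theta_j(X)=\tau_i(X)$ if this number is finite and $X$ does not signal at that time. Otherwise $\theta_j(X)=\infty$.
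\end{itemize}
For each finite $t$, the condition $\theta_j(X)=t$ is clopen. So $\theta_j$ is continuous.

Suppose that $X_i=g_i\phi(X_{i-1})$ for all $i\in\Z/l\Z$. Use the guess $\gamma$ given by $(O_i,o_i)=(g_i[O^*],g_i(o^*))$. The neighbours of $o_i$ in $X_i^{O_i}$ form the set $g_i[\Delta]$. So $\tau_i(X_i)$ is finite, and the embedding $\iota$ must be $g_i\res\Delta_\gamma$. Choose $e$ for which $T=\tau_e(X_e)$ is the largest of the numbers $\tau_i(X_i)$, and put
\[
t_i=\theta_{j(\gamma,e,i)}(X_i).
\]
For $X_i$, the region \eqref{eq:region} is $g_i[D_{j^-}]$. If $t_{i-1}$ is finite, then $X_i^{O_i}$ omits exactly $t_{i-1}$ points of this region. If $t_{i-1}=\infty$, it omits all of them. Consequently:
\begin{center}
if $t_{i-1}\leq T$, then $X_i$ signals at time $T$; \quad if $t_{i-1}=\infty$, then $X_i$ never signals.
\end{center}
For $i\neq e$ it follows that $t_{i-1}\leq T$ implies $t_i\leq T$, and that $t_{i-1}=\infty$ implies $t_i=\infty$.

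By definition, $t_e$ is $T$ or $\infty$. If $t_e=T$, then going around the cycle gives $t_{e-1}\leq T$. So $X_e$ signals at time $T$, and $t_e=\infty$. If $t_e=\infty$, then going around the cycle gives $t_{e-1}=\infty$. So $X_e$ never signals, and $t_e=T$. Both cases are contradictory, which proves (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Build $f$ as above, using the randomness of $\cR$ to choose $y_n$ with
\[
N(y_n)\cap[n]^{k-1}=\phi(N(x_n))\cap[n]^{k-1}.
\]
Thus, if $N(x_n)\to X$ along a sequence of indices tending to infinity, then $N(y_n)\to\phi(X)$ along it. Let $G\leq\Aut(\cR)$ be cofinitary. We verify the hypotheses of Lemma~\ref{lem:adj}.

Suppose that $g\in G$ satisfies $g(y_n)=y_m$ for infinitely many pairs. Pass to a sequence of pairs along which $n,m\to\infty$, $N(x_n)\to X$ and $N(x_m)\to X'$. Then $g\phi(X)=\phi(X')$, so $g=1$ by (A). This proves (a).

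Suppose that (b) fails. In a solution $(n_i)$, each $n_i$ determines $n_{i-1}$, and hence the whole tuple. So there is a sequence of solutions along which every $n_i$ tends to infinity and every $N(x_{n_i})$ converges to some $X_i$. Then $X_i=g_i\phi(X_{i-1})$ for all $i$, contradicting (B).
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:A} gives a class of closures that is closed upwards, and Theorem~\ref{thm:B} excludes a class that is closed downwards. The main problem is to locate the boundary between them.

\begin{question}
Let $H$ be a closed oligomorphic group without algebraicity. If $H$ is the closure of an mcg, must it have finitely many orbits on $S(H)$?
\end{question}

The random bipartite graph and the generic triangle-free graph are natural test cases. Their automorphism groups have infinitely many orbits on types, but we do not see how to build the markers of Proposition~\ref{prop:phi} in them.

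Our construction adds one pair at a time, and so it does not cope with algebraicity.

\begin{question}
Is there an mcg consisting of linear maps of a countably infinite vector space over a finite field?
\end{question}

Random hypergraphs are the standard source of groups that are $k$-transitive but not $(k+1)$-transitive. In view of Corollary~\ref{cor:A}(2) and Theorem~\ref{thm:B}, we ask the following.

\begin{question}
Is every $4$-transitive mcg $k$-transitive for all $k$?
\end{question}

\subsection{Maximal finitely periodic groups}

Corollary~\ref{cor:A}(5) provides a Borel maximal finitely periodic group. Mejak and Schrittesser also asked whether such a maximal group can be eventually bounded \cite[Question 4.7]{MS}. The method of Section~\ref{sec:lim} shows that it cannot. The corresponding result for mcgs is due to Kastermans \cite{Kas1}.

\begin{proposition}
No maximal finitely periodic group is eventually bounded.
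\end{proposition}

\begin{proof}
Let $G$ be finitely periodic, and let $\beta\in\baire$ eventually dominate each of its elements. Build $f$ as in Section~\ref{sec:lim}, with $y_n>\beta(u)$ for all $u\in T_n$. For every $g\in G$ we then have $y_n\notin g[T_n]$ for all large $n$.

Fix a word \eqref{eq:word}. Choose $n_0$ such that, for all $n\geq n_0$ and all $g_i\neq1$, neither $g_i(y_n)$ nor $g_i^{-1}(y_n)$ lies in $T_n\cup\{y_n\}$. A finite cycle of the word gives a closed walk. Let $n$ be the largest index of an edge of $f$ on this walk. Some $g_i^{\pm1}$ takes the head $y_n$ to an endpoint of the neighbouring edge of $f$ in the walk, and that endpoint lies in $T_n\cup\{y_n\}$. If $n\geq n_0$, then $g_i=1$. The walk then traverses the $n$-th edge and immediately returns along it, which \eqref{eq:word} forbids. So every such walk uses only the first $n_0$ edges, and the word has finitely many finite cycles.

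It follows that $\langle G,f\rangle=G*\Z$ is a finitely periodic group properly containing $G$.
\end{proof}

\end{document}
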